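\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bm}{\textsc{bm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\numberwithin{equation}{section}

\title[Sharp matching bounds for tripartite hypergraphs]{Sharp matching bounds for fractionally balanced tripartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

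\begin{document}

\begin{abstract}
Suppose that a non-negative weight function on the edges of a tripartite hypergraph has degrees at most $D_1\ge D_2\ge D_3$ on the three sides. Using Brouwer's fixed point theorem, we prove that its total weight is at most $\max\big(D_1,\frac12(D_1+D_2+D_3),2D_3\big)$ times the matching number. This is sharp for all $D_1,D_2,D_3$. It determines the least matching number of a fractionally balanced hypergraph with sides of sizes $n_1\le n_2\le n_3$ whenever $1/n_1+1/n_2\ge 3/n_3$, and gives the best monotone lower bound for all sizes. Two conjectures follow: one of Aharoni, Berger, Briggs, Segal-Halevi and Zerbib, and one of Aharoni and Briggs on scrambled matchings. We also show that this least matching number is not monotone in the sizes of the sides.
\end{abstract}

\maketitle

\section{Introduction}

K\"onig's theorem guarantees a perfect matching in every regular bipartite graph of positive degree. With three sides, only half as much is guaranteed. F\"uredi \cite{furedi} proved that a regular $n\times n\times n$ hypergraph of positive degree has a matching of size at least $n/2$. Equality holds for disjoint copies of the \emph{Pasch hypergraph}
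\[
\{(a_i,b_j,c_k)\mid i,j,k\in\{0,1\},\ i+j+k \text{ is even}\},
\]
in which every two edges meet. Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{abbsz} asked what happens when the sides have different sizes, a problem that arises in the division of two cakes.

A \emph{tripartite hypergraph} with sides $A,B,C$ is a set $H\subseteq A\times B\times C$, where $A,B,C$ are disjoint finite sets. We write $\nu(H)$ for the maximum number of pairwise disjoint edges. For $f:H\to\R_{\ge0}$, put $|f|=\sum_{e\in H}f(e)$ and $\deg_f(v)=\sum_{e\ni v}f(e)$.

\begin{definition}[\cite{abbsz}]
A tripartite hypergraph with sides of sizes $n_1,n_2,n_3$ is \emph{$(n_1,n_2,n_3)$-fractionally balanced} if it carries a function $f\ge0$ with $|f|>0$ such that $\deg_f$ is constant on each side. The minimum of $\nu(H)$ over these hypergraphs is denoted by $\bm(n_1,n_2,n_3)$.
\end{definition}

The main theorem of \cite{abbsz} states that, for $n_1\le n_2\le n_3$,
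\begin{equation}\label{eq:old}
\bm(n_1,n_2,n_3)\ge\min\left(n_1,\ \ceil{\frac{1}{1/n_2+1/n_3}}\right)
\end{equation}
when $n_2$ divides $n_3$, and gives somewhat weaker bounds otherwise. The proof combines the topological Hall theorem \cite{ah} with estimates on the connectivity of matching complexes. Substituting a later estimate of Berger and Guo \cite{bg} removes the divisibility condition. As far as we know, \eqref{eq:old} is the best previous bound. It is not optimal, and the following theorem replaces it.

\begin{notation}
Given $n_1,n_2,n_3$, let
\[
h=h(n_1,n_2,n_3)=\frac{2}{1/n_1+1/n_2+1/n_3}.
\]
\end{notation}

\begin{theorem}\label{thm:main}
For all positive integers $n_1\le n_2\le n_3$:
\begin{align*}
(a)&&\bm(n_1,n_2,n_3)&\ge\min\big(n_1,\ \ceil{h},\ \ceil{n_3/2}\big),\\
(b)&&\bm(n_1,n_2,n_3)&\le\min\big(n_1,\ \ceil{h},\ n_3-\floor{n_1/2}\big).
\end{align*}
In particular, if $1/n_1+1/n_2\ge 3/n_3$, then
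\[
\bm(n_1,n_2,n_3)=\min\big(n_1,\ \ceil{h}\big).
\]
\end{theorem}

The last condition holds, for instance, whenever $n_3\ge\frac32n_2$ or $n_3\ge 2n_1$. For two equal sides we obtain:

\begin{corollary}\label{cor:nnk}\hfill
\begin{enumerate}
\item $\bm(n,n,k)=\ceil{\frac{2nk}{2k+n}}$ for all $k\ge 3n/2$.
\item $\bm(n,n,2n)=\ceil{\frac{4n}5}$, and $\bm(n,n,2n-1)=\ceil{\frac{4n^2-2n}{5n-2}}$ for $n\ge2$.
\item For $n\ge4$, $\bm(n,n,k)=n$ if and only if $k>\binom n2$.
\end{enumerate}
\end{corollary}

Part (1) shows that an upper bound of \cite{abbsz} is exact in this range. Part (2) closes the gap, pointed out there, between roughly $2n/3$ and $4n/5$. Part (3) proves the conjecture of \cite{abbsz} that $\bm(n,n,\binom n2+1)\ge n$ for $n\ge4$.

The lower bound needs only upper bounds on the degrees, and in that form it is optimal for all values of the parameters.

\begin{theorem}\label{thm:degrees}
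Let $D_1\ge D_2\ge D_3>0$. Let $H$ be a tripartite hypergraph with sides $A,B,C$, and let $f:H\to\R_{\ge0}$ have degrees at most $D_1$ on $A$, at most $D_2$ on $B$ and at most $D_3$ on $C$. Then
\[
|f|\le\nu(H)\cdot\max\left(D_1,\ \frac{D_1+D_2+D_3}{2},\ 2D_3\right).
\]
For all $D_1,D_2,D_3$ and every value of $\nu(H)$, equality is attained.
\end{theorem}

The method behind \eqref{eq:old} gives the factor $\max(D_1,D_2+D_3)$. Ours is strictly smaller whenever $D_3<D_2$ and $D_1<D_2+D_3$, and the two coincide otherwise. In the simpler problem of finding one rainbow path in a network, a similar saving of a factor $\frac12$ was obtained by Aharoni and Briggs \cite{choice}.

We do not determine $\bm$ completely when $1/n_1+1/n_2<3/n_3$. There, Theorem \ref{thm:main}(a) gives $\ceil{n_3/2}$, and whether this value is attained depends on arithmetic.

\begin{theorem}\label{thm:divides}
Let $m<k\le 2m$. Then $\bm(k,2m,2m)=m$ if and only if $k-m$ divides $m$.
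\end{theorem}

It follows that $\bm(5,6,6)=4>3=\bm(6,6,6)$. So $\bm$ is not monotone, which answers the last question of \cite{abbsz}. We also show that Theorem \ref{thm:main}(a) is, for every triple, the largest lower bound on $\bm$ that is monotone in its arguments.

Section \ref{sec:tool} contains the fixed point argument, and Section \ref{sec:lower} derives the lower bounds from it. The constructions are in Section \ref{sec:upper}. Section \ref{sec:rainbow} gives applications to rainbow matchings and to KKM covers. Theorem \ref{thm:divides} is proved in Section \ref{sec:monotone}.

\section{A topological tool}\label{sec:tool}

In this section and the next, $H$ is a non-empty tripartite hypergraph with sides $A,B,C$, and $U=A\cup B$. We view $H$ as a bipartite multigraph on $U$ whose edges are colored by $C$. Our aim is to construct a matching together with a cheap fractional cover.

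Obtaining a fractional matching from a topological argument on a space of candidate covers is an idea used by Kaiser \cite{kaiser}. Counting the tight constraints of a generically perturbed linear program is used by Aharoni, Holzman and Jiang \cite{ahj}. Bounding a number of exceptional colors by a dimension is the theme of the colorful Helly theorem of Kalai and Meshulam \cite{km}. Our argument borrows from all three, but does not rely on their results.

Fix $0<\eps<1/(2|U|)$, and choose numbers $\theta_e\in(1,1+\eps)$, $e\in H$, that are linearly independent over $\mathbb Q$.

\begin{notation}
For $p:U\to\R_{\ge0}$ and $e=(a,b,c)\in H$, write $p(e)=p(a)+p(b)$. The \emph{deficit} of $e$ is $s_e(p)=\theta_e-p(e)$. For $c\in C$, let
\[
y_c(p)=\max\big(\{0\}\cup\{s_e(p)\mid c\in e\}\big).
\]
An edge $e$ of color $c$ is \emph{leading} at $p$ if $s_e(p)=y_c(p)$.
\end{notation}

For every $p$, the values $p(v)$ and $y_c(p)$ together form a fractional cover of $H$. The next lemma chooses $p$.

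\begin{lemma}\label{lem:equilibrium}
There exist $p:U\to[0,2]$ and $w:H\to\R_{\ge0}$ with the following properties.
\begin{enumerate}
\item[(E1)] $\deg_w(v)\le1+\eps p(v)$ for all $v\in U$, with equality if $p(v)>0$.
\item[(E2)] The edges in the support of $w$ are leading at $p$ and have distinct colors.
\item[(E3)] If $e$ is leading at $p$, then either $s_e(p)=0$, or $s_e(p)=s_{e'}(p)$ for another edge $e'$ of the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $e$ of color $c$, define
\begin{align*}
r_e(p)&=\max\big(\{0\}\cup\{s_{e'}(p)\mid c\in e',\ e'\ne e\}\big),\\
\lambda_e(p)&=\max\big(0,\ s_e(p)-r_e(p)\big).
\end{align*}
These functions are continuous. If $\lambda_e(p)>0$, then $s_e(p)>0$ and $e$ is the only leading edge of its color.

Let $\pi:\R\to[0,2]$ be the nearest point map. For a positive integer $L$, define a continuous map $\Phi_L$ from $[0,2]^U$ to itself by
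\[
\Phi_L(p)(v)=\pi\Big(p(v)+L\sum_{e\ni v}\lambda_e(p)-1-\eps p(v)\Big).
\]
By Brouwer's theorem it has a fixed point $p_L$. Put $w_L(e)=L\lambda_e(p_L)$.

If $p_L(v)=2$, then all edges containing $v$ have negative deficit, so $\Phi_L(p_L)(v)=1-2\eps$, a contradiction. Thus $p_L(v)<2$ for all $v$. The fixed point equation now gives
\begin{equation}\label{eq:fixed}
\deg_{w_L}(v)\le1+\eps p_L(v),\quad\text{with equality if }p_L(v)>0.
\end{equation}
In particular, $0\le w_L(e)\le1+2\eps$. Pass to a subsequence along which $(p_L,w_L)$ converges, and call the limit $(p,w)$.

Property (E1) follows from \eqref{eq:fixed}. For large $L$ in the subsequence, every edge $e$ with $w(e)>0$ has $\lambda_e(p_L)>0$, and so is the only leading edge of its color at $p_L$. Hence these edges have distinct colors, and by continuity they are leading at $p$. This proves (E2).

Finally, $\lambda_e(p)=\lim w_L(e)/L=0$, so $s_e(p)\le r_e(p)\le y_c(p)$ for every edge $e$ of color $c$. If $e$ is leading, this forces $s_e(p)=r_e(p)$, which is (E3).
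\end{proof}

We call such a pair $(p,w)$ an \emph{equilibrium}.

\begin{remark}
The term $\eps p(v)$ in (E1) makes the end of an edge with the larger value of $p$ demand slightly more weight than the other end. The extra weight has to come from a second edge. This is the source of the improvement over \eqref{eq:old}; see Lemma \ref{lem:colors}.
\end{remark}

\section{Matchings: from equilibria to lower bounds}\label{sec:lower}

Fix an equilibrium $(p,w)$ and abbreviate $y_c=y_c(p)$. We use the following notation:
\begin{itemize}
\item $S$ is the support of $w$, and $\delta(v)$ is the number of edges of $S$ containing $v$;
\item $P=\{v\in U\mid p(v)>0\}$;
\item $T$ is the set of colors that have a leading edge;
\item $I$ is the set of edges $(a,b,c)\in S$ with $a,b\in P$ and $\delta(a)=\delta(b)=1$.
\end{itemize}

\subsection{From an equilibrium to a matching}

\begin{lemma}\label{lem:matching}
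$S$ contains a matching $M$ of $H$ that covers $P$.
\end{lemma}

\begin{proof}
Regard $S$ as a bipartite multigraph on $U$. Let $X\subseteq P\cap A$, and let $Y$ be its neighborhood in this graph. By (E1),
\[
|X|\le\sum_{v\in X}\deg_w(v)\le\sum_{v\in Y}\deg_w(v)\le(1+2\eps)|Y|<|Y|+1.
\]
By Hall's theorem, some matching of the graph covers $P\cap A$. Likewise, some matching covers $P\cap B$. The Mendelsohn--Dulmage theorem \cite{md} says that in a bipartite graph there is then a single matching covering both sets. Its edges have distinct colors by (E2), so it is a matching of $H$.
\end{proof}

\subsection{From a dimension count to a fractional cover}

\begin{lemma}\label{lem:count}
$|T|+|I|\le|P|$.
\end{lemma}

\begin{proof}
We list linear equations with integer coefficients satisfied by the $|P|$ numbers $p(v)$, $v\in P$. All other values of $p$ are replaced by $0$. For each $c\in T$, property (E3) supplies one equation, of the form
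\[
p(e)=\theta_e\qquad\text{or}\qquad p(e)-p(e')=\theta_e-\theta_{e'},
\]
where $e\neq e'$ have color $c$. For each $e=(a,b,c)\in I$, property (E1) gives $1+\eps p(a)=w(e)=1+\eps p(b)$, and hence the equation $p(a)-p(b)=0$.

Suppose that there are more than $|P|$ equations. Then a non-trivial rational combination of their left sides vanishes identically, so the same combination of their right sides is $0$. Each $\theta_e$ occurs in at most one equation, and these numbers are linearly independent over $\mathbb Q$. Therefore the equations coming from $T$ have coefficient $0$. The equations coming from $I$ involve disjoint pairs of unknowns, so their coefficients are $0$ too, a contradiction.
\end{proof}

\begin{lemma}\label{lem:colors}
The matching $M$ of Lemma \ref{lem:matching} satisfies
\[
\sum_{c\in C}y_c\le\eps|C|+\sum_{(a,b,c)\in M}\Big(2-p(a)-p(b)-\max\big(p(a),p(b)\big)\Big).
\]
\end{lemma}

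\begin{proof}
We have $y_c=0$ for $c\notin T$, and $y_c\le1+\eps$ for $c\in T$. If $c$ is the color of an edge $e\in S$, then by (E2) we have $c\in T$ and $y_c\le1+\eps-p(e)$. The edges of $S$ have distinct colors, so Lemma \ref{lem:count} gives
\[
\sum_{c\in C}y_c\le(1+\eps)|T|-\sum_{e\in S}p(e)\le\eps|C|+|P|-|I|-\sum_{v\in P}\delta(v)p(v).
\]
Since $M$ covers $P$, the right side is at most $\eps|C|+\sum_{e\in M}\gamma(e)$, where for $e=(a,b,c)$
\[
\gamma(e)=|P\cap\{a,b\}|-\mathbf 1_{e\in I}-\delta(a)p(a)-\delta(b)p(b).
\]
Fix $e=(a,b,c)\in M$, and note that $\delta(a),\delta(b)\ge1$. By symmetry, assume that $p(a)\ge p(b)$. It remains to show that
\begin{equation}\label{eq:gamma}
\gamma(e)\le2-2p(a)-p(b).
\end{equation}
This is immediate if $p(a)=0$ or $\delta(a)\ge2$. Otherwise $p(a)>0$ and $\delta(a)=1$, and (E1) yields
\[
1+\eps p(a)=w(e)\le\deg_w(b)\le1+\eps p(b)\le1+\eps p(a).
\]
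Equality holds throughout, so $p(b)=p(a)>0$ and $\delta(b)=1$. Thus $e\in I$ and $\gamma(e)=1-p(a)-p(b)$. Since $e$ is leading, $2p(a)=p(e)\le\theta_e<2$. So $p(a)<1$, and \eqref{eq:gamma} follows.
\end{proof}

Letting $\eps$ tend to $0$ gives a statement in which no degrees appear. For a function $g$ on the vertices and a set $X$ of vertices, write $g(X)=\sum_{v\in X}g(v)$.

\begin{theorem}\label{thm:cover}
Every tripartite hypergraph $H$ with sides $A,B,C$ has a matching $M$ and a function $g:A\cup B\cup C\to\R_{\ge0}$ such that:
\begin{enumerate}
\item $g(a)+g(b)+g(c)\ge1$ for every $(a,b,c)\in H$;
\item $g$ vanishes on the vertices of $A\cup B$ not covered by $M$;
\item $g(a)+g(b)\le1$ for every $(a,b,c)\in M$;
\item $g(C)\le\sum_{(a,b,c)\in M}\big(2-g(a)-g(b)-\max(g(a),g(b))\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each small $\eps$, take an equilibrium and its matching $M$. Let $g=p$ on $U$, and $g(c)=y_c$ on $C$. Then (1) holds by the definition of $y_c$, and (2) holds by Lemma \ref{lem:matching}. The edges of $M$ are leading, so (3) holds up to an error $\eps$. By Lemma \ref{lem:colors}, (4) holds up to an error $\eps|C|$. All values of $g$ lie in $[0,2]$, and $H$ has finitely many matchings. Let $\eps\to0$ along a sequence on which $M$ is constant and $g$ converges.
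\end{proof}

\subsection{From the cover to the lower bounds}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:degrees}]
Take $M$ and $g$ from Theorem \ref{thm:cover}, and put
\[
\psi(s,t)=D_1s+D_2t+D_3\big(2-s-t-\max(s,t)\big).
\]
By (1), (2) and (4),
\[
|f|\le\sum_v g(v)\deg_f(v)\le D_1g(A)+D_2g(B)+D_3g(C)\le\sum_{(a,b,c)\in M}\psi\big(g(a),g(b)\big).
\]
By (3), each point $(g(a),g(b))$ lies in the triangle $s,t\ge0$, $s+t\le1$. The line $s=t$ cuts it into two triangles, and $\psi$ is affine on each. So the maximum of $\psi$ is one of the values
\[
\psi(0,0)=2D_3,\quad\psi(1,0)=D_1,\quad\psi(0,1)=D_2,\quad\psi\big(\tfrac12,\tfrac12\big)=\frac{D_1+D_2+D_3}2.
\]
Since $D_2\le D_1$ and $|M|\le\nu(H)$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Normalize the balancing function so that $|f|=1$. Its degrees on the three sides are then $D_t=1/n_t$. Theorem \ref{thm:degrees} gives $\nu(H)\ge\min(n_1,h,n_3/2)$, and $\nu(H)$ is an integer.
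\end{proof}

\section{Upper bounds on BM}\label{sec:upper}

Each of the three terms in Theorem \ref{thm:degrees} comes from an intersecting hypergraph.

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:degrees}]
Since we may take disjoint copies, it suffices to give examples with $\nu=1$. Let $N$ be large, and let $D=\frac12(D_1+D_2+D_3)$.

If the maximum is $D_1$, take $N$ edges of weight $D_1/N$ that share a vertex of $A$ and are otherwise disjoint.

If the maximum is $2D_3$, take the Pasch hypergraph with all weights $D_3/2$.

If the maximum is $D$, choose vertices $v_1,v_2,v_3$, one in each side. For each $t\in\{1,2,3\}$, take $N$ edges of weight $(D-D_t)/N\ge0$, each obtained from $(v_1,v_2,v_3)$ by replacing $v_t$ with a new vertex. Every two edges meet, $v_t$ has degree $D_t$, and the total weight is $D$.
\end{proof}

The last example can be made balanced. For $n_1=n_2$, a construction of this kind appears in \cite{abbsz}.

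\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The bound $n_1$ is trivial. Identify the $t$-th side with a copy of $[n_t]$.

Let $m=\ceil h$. To prove the bound $m$, we may assume that $m\le n_1$. Put $x_t=1-m/n_t\ge0$. Then $x_1+x_2+x_3=3-2m/h\le1$. Generate a random triple as follows. Choose $i\in[m]$ uniformly, and start with $(i,i,i)$. Make at most one change: with probability $x_t$, replace the $t$-th coordinate by a uniformly chosen element of $[n_t]\setminus[m]$. The $t$-th coordinate of the result is uniform on $[n_t]$, so the support of this distribution is fractionally balanced. Two triples arising from the same $i$ intersect, so the matching number is at most $m$.

For the remaining bound, let $q=\floor{n_1/2}$. Take $q$ disjoint Pasch hypergraphs, and give each of their edges weight $1/(2n_3)$. For $v$ in the $t$-th side, let $\rho(v)\ge0$ be $1/n_t$ minus the present degree of $v$. On each side, $\rho$ sums to $R=1-2q/n_3$. If $R>0$, add the weight $\rho(a)\rho(b)\rho(c)/R^2$ to every triple $(a,b,c)$. The resulting function is balanced. Every triple that gained weight contains one of the $n_3-2q$ vertices of the third side outside the Pasch hypergraphs. Hence the support has matching number at most $q+(n_3-2q)=n_3-q$.
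\end{proof}

The condition $1/n_1+1/n_2\ge3/n_3$ is equivalent to $h\le n_3/2$. Under it, (a) and (b) together give $\bm=\min(n_1,\ceil h)$. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:nnk}]
We have $h(n,n,k)=\frac{2nk}{2k+n}<n$, and the condition in Theorem \ref{thm:main} reads $k\ge3n/2$. This gives (1), and (2) is a special case. For (3), note that $h(n,n,k)>n-1$ exactly when $k>\binom n2$. If $k>\binom n2$ and $n\ge4$, then $k\ge3n/2$, so (1) applies. If $n\le k\le\binom n2$, use Theorem \ref{thm:main}(b). If $k<n$, then trivially $\bm(n,n,k)<n$.
\end{proof}

\section{Applications: rainbow matchings and KKM covers}\label{sec:rainbow}

A matching in an edge-colored multigraph is \emph{rainbow} if its edges have distinct colors. The coloring need not be proper.

\begin{corollary}\label{cor:rainbow}
Let $G$ be a bipartite multigraph with maximum degree at most $\Delta$. If its edges are colored so that each color is used at most $k$ times, where $k\le2\Delta/3$, then $G$ has a rainbow matching of size at least $|E(G)|/(\Delta+k/2)$.
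\end{corollary}

\begin{proof}
Let $f(a,b,c)$ be the number of edges of color $c$ joining $a$ and $b$. Apply Theorem \ref{thm:degrees} to the support of $f$, with $(D_1,D_2,D_3)=(\Delta,\Delta,k)$.
\end{proof}

An \emph{$n$-scrambling} of a family of matchings is a partition of their union, taken as a multiset, into color classes of size at most $n$. The next statement was conjectured by Aharoni and Briggs \cite{choice}. As noted there, it is false for $\binom n2$ matchings.

\begin{corollary}
For $n\ge4$, every $n$-scrambling of $\binom n2+1$ matchings of size $n$ in a bipartite graph has a rainbow matching of size $n$.
\end{corollary}

\begin{proof}
Use Corollary \ref{cor:rainbow} with $\Delta=\binom n2+1\ge3n/2$ and $k=n$. There are $n\Delta$ edges, and $n\Delta>(n-1)(\Delta+n/2)$.
\end{proof}

A \emph{KKM cover} of a polytope assigns a closed set $F_v$ to each vertex $v$, so that every face is covered by the sets of its vertices. Consider $n$ KKM covers $(F^i_v)_v$, $i\in[n]$, of the product $\Delta_{k-1}\times\Delta_{\ell-1}$ of two simplices, and let $m=\bm(n,k,\ell)$. It is proved in \cite[Section 6]{abbsz} that there are distinct indices $i_1,\dots,i_m$ and vertices $v_1,\dots,v_m$, any two of which differ in both coordinates, such that $\bigcap_jF^{i_j}_{v_j}\ne\emptyset$. Corollary \ref{cor:nnk}(3) therefore gives:

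\begin{corollary}
Let $n\ge4$ and $\ell>\binom n2$. For any $n$ KKM covers $(F^i_v)_v$ of $\Delta_{n-1}\times\Delta_{\ell-1}$, there are vertices $v_1,\dots,v_n$, any two of which differ in both coordinates, such that $\bigcap_{i=1}^nF^i_{v_i}\ne\emptyset$.
\end{corollary}

In the two-cake model of \cite{abbsz}, this says that all $n$ agents can be satisfied when the cakes are cut into $n$ and $\binom n2+1$ pieces. The bound \eqref{eq:old} requires about twice as many pieces in the second cake.

\section{Monotonicity}\label{sec:monotone}

\subsection{The best monotone bound}

\begin{proposition}
For all $n_1\le n_2\le n_3$,
\[
\min\{\bm(m_1,m_2,m_3)\mid m_t\ge n_t\text{ for all }t\}=\min\big(n_1,\ \ceil h,\ \ceil{n_3/2}\big).
\]
\end{proposition}

\begin{proof}
The three quantities $\min_tn_t$, $h$ and $\max_tn_t$ are symmetric and non-decreasing in each argument. So Theorem \ref{thm:main}(a) shows that the left side is at least the right side. Conversely, Theorem \ref{thm:main}(b) gives $\bm(n_1,n_2,n_3)\le\min(n_1,\ceil h)$ and $\bm(n_3,n_3,n_3)\le\ceil{n_3/2}$.
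\end{proof}

\subsection{BM is not monotone}

For a bipartite multigraph $G$, let $\cm(G)$ be the simplicial complex of its matchings. Let $\eta(\cm(G))$ be the homotopic connectivity of this complex, plus $2$. For $K\subseteq A$, the \emph{link} $G_K$ is the multigraph on $B\cup C$ having an edge $bc$ for each $(a,b,c)\in H$ with $a\in K$.

We need three known facts. The first is due to Aharoni and Haxell \cite{ah}, the second to Aharoni and Berger \cite{ab}, and the third to Haxell, Narins and Szab\'o \cite{hns}. All three are proved in \cite[Theorems 1.2, 1.7 and 1.5]{hns}.

\begin{theorem}\label{thm:known}
Let $G$ be a bipartite multigraph, and let $H$ be a tripartite hypergraph with sides $A,B,C$.
\begin{enumerate}
\item $\eta(\cm(G))\ge\nu(G)/2$.
\item If $d\ge0$ is an integer and $\eta(\cm(G_K))\ge|K|-d$ for all $K\subseteq A$, then $\nu(H)\ge|A|-d$.
\item If $\eta(\cm(G))=\nu(G)/2$, then $G$ contains $\nu(G)/2$ vertex-disjoint subgraphs, each a cycle or a path on four vertices, with the following property. Every edge of $G$ is equal or parallel to an edge of one of the cycles, or contains an interior vertex of one of the paths.
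\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:divides}]
Since $h(k,2m,2m)=\frac{2km}{k+m}>m$, Theorem \ref{thm:main}(a) gives $\bm(k,2m,2m)\ge m$.

The ``if'' direction is from \cite{abbsz}, and we recall the example. Let $m=q(k-m)$. Split $m$ disjoint Pasch hypergraphs into $k-m$ groups of size $q$. In each group, choose one $A$-vertex from every copy and identify the chosen vertices. Give weight $1$ to the edges through an identified vertex, and weight $q$ to the other edges. The result is $(k,2m,2m)$-fractionally balanced and has $\nu\le m$.

For the converse, let $H$ be $(k,2m,2m)$-fractionally balanced with $\nu(H)=m$. Delete the edges of weight $0$; by the lower bound, the matching number is still $m$. Scale the weights so that the degrees are $1$ on $B\cup C$ and $D=2m/k<2$ on $A$.

\emph{Step 1: up to parallel edges, $G_A$ consists of $m$ disjoint $4$-cycles.}
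The link $G_K$ has a fractional matching of size $D|K|$, so $\nu(G_K)\ge D|K|$ by K\"onig's theorem. By Theorem \ref{thm:known}(1), and by (2) with $d=k-m-1$, some $K\subseteq A$ satisfies
\[
\frac mk|K|\le\frac{\nu(G_K)}2\le\eta(\cm(G_K))\le|K|-(k-m).
\]
This forces $|K|=k$, with equality throughout. So Theorem \ref{thm:known}(3) applies to $G_A$, and gives $m$ cycles and paths.

The edges over a cycle have total weight at most $2$. The edges meeting the two interior vertices of a path have total weight less than $2$, because its middle edge has positive weight. The total weight is $2m$, so there are no paths.

Call the $m$ cycles \emph{squares}. A \emph{label} of an edge $bc$ is a vertex $a$ with $(a,b,c)\in H$. Let $\Lambda(Q)$ be the set of labels of the edges of a square $Q$. Each square carries weight $2$, and $D<2$. Hence a non-empty set $X\subseteq A$ contains $\Lambda(Q)$ for at most $|X|-1$ squares $Q$.

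For a family $\cf$ of squares, let $q_\cf(X)$ be the number of $Q\in\cf$ with $\Lambda(Q)\subseteq X$. Call a non-empty set $X$ \emph{$\cf$-tight} if $q_\cf(X)=|X|-1$. Singletons are $\cf$-tight. If two $\cf$-tight sets $X,Y$ intersect, then
\[
q_\cf(X\cup Y)\ge q_\cf(X)+q_\cf(Y)-q_\cf(X\cap Y)\ge|X\cup Y|-1,
\]
so their union is $\cf$-tight. Thus the maximal $\cf$-tight sets partition $A$. We call them \emph{$\cf$-blocks}. Let $\cf_0$ be the family of all squares.

\emph{Step 2: each $\Lambda(Q)$ lies in a single $\cf_0$-block.}
Let $\cf=\cf_0\setminus\{Q\}$, and let $\alpha\ne\alpha'$ be labels of two opposite edges of $Q$. They give two disjoint edges of $H$. Since $\nu(H)=m$, the sets $\Lambda(Q')\setminus\{\alpha,\alpha'\}$, $Q'\in\cf$, have no system of distinct representatives. By Hall's theorem, there are $j\ge1$ squares in $\cf$ whose labels form a set $X$ with $|X\setminus\{\alpha,\alpha'\}|\le j-1$. But $|X|\ge j+1$. So $|X|=j+1$, the set $X$ is $\cf$-tight, and it contains $\alpha$ and $\alpha'$.

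It follows that all labels of a pair of opposite edges of $Q$ lie in one $\cf$-block. Hence $\Lambda(Q)\subseteq X_1\cup X_2$ for some $\cf$-blocks $X_1,X_2$. These blocks are distinct, since otherwise $q_{\cf_0}(X_1)=|X_1|$. Therefore
\[
q_{\cf_0}(X_1\cup X_2)\ge(|X_1|-1)+(|X_2|-1)+1=|X_1\cup X_2|-1.
\]
So $X_1\cup X_2$ is $\cf_0$-tight, which proves Step 2.

Finally, let $X$ be an $\cf_0$-block. By Step 2, the edges of $H$ meeting $X$ are exactly the edges over $|X|-1$ squares. Thus $D|X|=2(|X|-1)$, that is, $|X|=k/(k-m)$. So $k-m$ divides $k$, and hence it divides $m$.
\end{proof}

\begin{corollary}
For every $m\ge3$,
\[
\bm(2m-1,2m,2m)=m+1>m=\bm(2m,2m,2m).
\]
In particular, $\bm(5,6,6)=4$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $m\le\bm(2m-1,2m,2m)\le m+1$ and $\bm(2m,2m,2m)=m$. As $m-1$ does not divide $m$, Theorem \ref{thm:divides} excludes the value $m$ in the first case.
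\end{proof}

The range in which the three sides have comparable sizes remains open.

\begin{question}
What is $\bm(n_1,n_2,n_3)$, even asymptotically, when $n_1\le n_2\le n_3$ and $1/n_1+1/n_2<3/n_3$?
\end{question}

\end{document}
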